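\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\qcal}{\mathcal{Q}}
\newcommand{\ical}{\mathcal{I}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\undz}{\underline{z}}
\newcommand{\ovz}{\overline{z}}
\newcommand{\undmu}{\underline{\mu}}
\newcommand{\ovmu}{\overline{\mu}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent\textbf{Proof:}}{\hfill$\blacksquare$\medskip}
\newenvironment{prevproof}[2]{\noindent\textbf{Proof of #1~\ref{#2}:}}{\hfill$\blacksquare$\medskip}

\title{A Geometric Series is Enough:\\
a Short Analysis of Preferential Attachment with Fitness}
\author{Claude}
\date{Autonomous unpublished manuscript}

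\begin{document}
\maketitle

\begin{abstract}
In preferential attachment with fitness, a vertex attracts links in proportion to the product of its degree and a random quality. Borgs, Chayes, Daskalakis and Roch determined how the links are asymptotically shared among fitness values. They found a \emph{fit-get-richer} phase and an \emph{innovation-pays-off} phase, in which a positive fraction of the links drifts to the top of the fitness range. The known proofs rest on P\'olya urns, on general branching processes, or on stochastic approximation combined with discretization and a bootstrap.

We give a proof, little more than a page long, whose only probabilistic input is the strong law for bounded martingale differences. The strong law relates a test function $g$ to the test function $fg$, where $f$ is the fitness. Repeating this relation produces the limiting density as a geometric series, and one piecewise linear test function then identifies the normalization. The same argument covers every bounded fitness distribution and both phases, including the critical point.
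\end{abstract}

\noindent\textbf{Keywords:} random graphs, preferential attachment, martingales, Bose-Einstein condensation

\section{Introduction}

Popularity in a growing network reflects both how early a vertex arrived and how good it is. The preferential attachment model of Barab\'asi and Albert~\cite{BA} accounts for the first effect only. This paper concerns the basic limit theorem for a model that accounts for both.

\paragraph{Preferential Attachment with Fitness.}
Bianconi and Barab\'asi~\cite{BB} gave each vertex a random \emph{fitness} that multiplies its attractiveness, and predicted a transition analogous to Bose-Einstein condensation. Borgs, Chayes, Daskalakis and Roch~\cite{BCDR} proved this prediction. The obstacle to a routine analysis is that the attachment probabilities are normalized by a random quantity, whose growth rate depends on the very distribution one is trying to find.

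\paragraph{Earlier Proofs.}
We know of three approaches. The proof in~\cite{BCDR} applies the limit theory of finite P\'olya urns~\cite{Janson}, and reaches countable and continuous distributions through separate couplings. A second approach, due to Bhamidi~\cite{Bhamidi}, embeds the graph in a continuous-time branching process. In the version of Dereich, Mailler and M\"orters~\cite{DMM}, it uses Nerman's strong law~\cite{Nerman}, together with two couplings when that law does not apply; see also Iyer~\cite{Iyer}.

The third approach, due to Dereich and Ortgiese~\cite{DO}, is the most elementary and the closest to ours. They prove a stochastic approximation lemma and apply it to thin intervals of fitness. Riemann sums then turn a bound $\theta$ on the normalization into a bound on the distribution of links, and further Riemann sums turn this into a new bound $T(\theta)$ on the normalization. Finally they iterate the map $T$ and show that the bounds converge to the right fixed point. Their theorem allows more general attachment rules than the one studied here, but their proof goes through all of these steps for the original model too.

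\paragraph{Our Results.}
We prove the main theorem of~\cite{BCDR}, without its regularity assumptions, from the martingale strong law alone. The proof needs no auxiliary process, no stochastic approximation, no partition of the fitness range and no fixed-point analysis. It also makes no distinction between the phases, or between discrete and continuous distributions.

\paragraph{Proof Techniques.}
The plan of passing from one-sided bounds on the normalization to one-sided bounds on the links, and back, is that of~\cite{DO}. Our Lemma~\ref{lem:series} and Proposition~\ref{prop:norm} correspond to their Proposition~4.1 and to their Lemma~4.2 with the ensuing bootstrap. Our contribution is a much shorter way of carrying out the plan, based on two observations.

First, there is no need to find a closed recursion for the number of links in a set of fitnesses. The recursion for a test function $g$ involves $fg$, that for $fg$ involves $f^2g$, and so on. Each of them gives a one-line inequality between lower limits, and chaining these inequalities yields $\sum_k (f/\theta)^k=\theta/(\theta-f)$ directly. Second, this can be done on each sample path, with $\theta$ equal to the actual upper or lower limit of the normalization. Testing against $(c-f)^+$ then pins down both limits, and there is no bound left to improve.

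The identity we start from is a time-averaged form of the recursion in Kingman's model of selection and mutation~\cite{Kingman}, where expanding in powers of the fitness is classical. The kinship between the two models is well known; see~\cite{DMM}.

\subsection{Definitions and Main Result}

\paragraph{The Model.}
Let $\qcal$ be a probability distribution on $[0,\infty)$ whose support has a largest point $h\in(0,\infty)$. This includes all the finite, countable and continuous distributions called \emph{regular} in~\cite{BCDR}.

\begin{definition}[Preferential Attachment with Fitness]
The graph $G_1$ consists of the vertex $1$ and a loop. To form $G_{n+1}$ from $G_n$, add the vertex $n+1$ and join it to one vertex $v\le n$, chosen with probability proportional to $f_v\,d_{v,n}$. Here $d_{v,n}$ is the degree of $v$ in $G_n$, and the fitness $f_v$ is drawn from $\qcal$, independently of the past, when $v$ is added.
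\end{definition}

If all fitnesses present are $0$, we join the new vertex to vertex $1$; almost surely this happens only finitely often. Our clock starts at $1$ rather than $0$, which affects no limit and makes the total degree of $G_n$ exactly $2n$. Put
\[
M_{n,A}=\sum_{v\le n}d_{v,n}\ind_{\{f_v\in A\}},
\qquad
z_n=\frac1n\sum_{v\le n}f_v\,d_{v,n}.
\]
Thus $M_{n,A}$ counts the edge endpoints with fitness in $A$, and $nz_n$ is the normalization.

\paragraph{Main Result.}
For $\theta\ge h$ let
\[
\ical(\theta)=\int\frac{f}{\theta-f}\,\diff\qcal(f)\in(0,\infty].
\]
On $(h,\infty)$ this function is finite and continuous, and it decreases strictly from $\ical(h)$ to $0$. Let $\lambda_0$ be the solution of $\ical(\lambda_0)=1$ in $[h,\infty)$ if there is one, and let $\lambda_0=h$ otherwise. In either case
\begin{equation}\label{eq:lambda}
\lambda_0=\min\{\theta\ge h:\ \ical(\theta)\le1\},
\qquad\text{and}\qquad
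\ical(\theta)<1\ \text{ for }\theta>\lambda_0 .
\end{equation}
For Borel sets $A\subseteq[0,h]$ define
\[
\nu_A=\lambda_0\int_A\frac{\diff\qcal(f)}{\lambda_0-f}.
\]

\begin{theorem}[Distribution of Links; Theorem~1 of \cite{BCDR}]\label{thm:main}
Almost surely, for all $0\le a\le b<h$,
\[
\frac{M_{n,[a,b]}}{n}\to\nu_{[a,b]}
\qquad\text{and}\qquad
\frac{M_{n,[a,h]}}{n}\to2-\nu_{[0,a)}
\]
as $n\to\infty$. Moreover, $M_{n,A}/n\to\nu_A$ almost surely for each Borel set $A\subseteq[0,h]$ with $\sup A<\lambda_0$.
\end{theorem}

The second limit is printed in~\cite{BCDR} as $2-\nu_{[0,a]}$. The two expressions agree unless $a$ is an atom of $\qcal$, and in that case the first limit forces the half-open interval.

\paragraph{The Two Phases.}
The total mass of $\nu$ is $1+\ical(\lambda_0)$. If $\ical(h)\ge1$, this equals $2$ and $\nu$ accounts for all the endpoints: this is the fit-get-richer phase. If $\ical(h)<1$, the theorem places the remaining mass $1-\ical(h)$ in every neighborhood of $h$: this is the innovation-pays-off phase.

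\paragraph{Power Laws and Vertex Dynamics.}
The proof shows along the way that $z_n\to\lambda_0$. From this we also recover the companion results of~\cite{BCDR}: the degrees at fitness $f$ follow a power law with tail exponent $\lambda_0/f$, and the degree of a fixed vertex $v$ grows as $n^{f_v/\lambda_0+o(1)}$.

\paragraph{Organization of the Paper.}
Section~\ref{sec:avg} contains the one probabilistic step, and Section~\ref{sec:bounded} completes the proof of Theorem~\ref{thm:main}. The appendices, which that proof does not use, treat the degrees and unbounded fitnesses.

\paragraph{Notation.}
For a bounded Borel function $g$ on $[0,h]$ we write $\|g\|=\sup|g|$ and
\[
\qcal(g)=\int g\,\diff\qcal,
\qquad
\mu_n(g)=\frac1n\sum_{v\le n}d_{v,n}\,g(f_v).
\]
The letter $f$ also stands for the identity function, so that $\mu_n(1)=2$ and $\mu_n(f)=z_n$. We denote the lower and upper limits of $\mu_n(g)$ by $\undmu(g)$ and $\ovmu(g)$, and those of $z_n$ by $\undz$ and $\ovz$. All four are random a priori. Finally, $\hcal_n$ is the $\sigma$-field generated by $G_n$ and $f_1,\dots,f_n$.

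\section{Averaging over Time}\label{sec:avg}

We use the strong law in the following form, which is immediate from Azuma's inequality~\cite{Azuma} and the Borel--Cantelli lemma. If $(Y_t)$ is uniformly bounded and adapted to $(\hcal_t)$, then
\begin{equation}\label{eq:slln}
\frac1n\sum_{t<n}\bigl(Y_{t+1}-\expec[Y_{t+1}\mid\hcal_t]\bigr)\to0
\quad\text{almost surely.}
\end{equation}
Every degree is at least $1$, so $\frac1n\sum_{v\le n}f_v\le z_n\le2h$. Hence, almost surely,
\begin{equation}\label{eq:apriori}
0<\qcal(f)\le\undz\le\ovz\le2h .
\end{equation}

\begin{lemma}[Averaging Identity]\label{lem:avg}
For each bounded Borel function $g$, almost surely,
\begin{equation}\label{eq:avg}
\mu_n(g)=\qcal(g)+\frac1n\sum_{t<n}\frac{\mu_t(fg)}{z_t}+o(1),
\end{equation}
where the finitely many terms with $z_t=0$ are omitted.
\end{lemma}

\begin{proof}
The quantity $n\mu_n(g)$ is the sum of $g(\text{fitness})$ over all edge endpoints. Step $t+1$ adds two endpoints. Given $\hcal_t$, the new vertex contributes $\qcal(g)$ in expectation. The old vertex is $v$ with probability $f_vd_{v,t}/(tz_t)$, so it contributes $\mu_t(fg)/z_t$ in expectation. The increments are bounded by $2\|g\|$, and (\ref{eq:slln}) applies.
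\end{proof}

From here on the proof of Theorem~\ref{thm:main} is deterministic. We work on a sample path on which (\ref{eq:apriori}) holds and (\ref{eq:avg}) holds for countably many functions fixed in advance.

\section{Preferential Attachment: Bounded Distributions}\label{sec:bounded}

\subsection{The Geometric Series}

For $\theta>0$ and $g\ge0$ let
\[
S_\theta(g)=\sum_{k\ge0}\frac{\qcal(f^kg)}{\theta^k}\in[0,\infty].
\]
If $g$ vanishes outside $[0,c]$ for some $c<\theta$, then $S_\theta(g)=\int_{[0,c]}\frac{\theta}{\theta-f}\,g\,\diff\qcal$.

\begin{lemma}[Lower and Upper Bounds]\label{lem:series}
For each bounded Borel function $g\ge0$, almost surely:
\begin{enumerate}
\item $\undmu(g)\ge S_{\ovz}(g)$;
\item $\ovmu(g)\le S_{\undz}(g)$, provided $g$ vanishes outside $[0,c]$ for some $c<\undz$.
\end{enumerate}
\end{lemma}

\begin{proof}
The limit points of the averages of a sequence lie between its lower and upper limits. Since $\mu_t(fg)\ge0$, the identity (\ref{eq:avg}) therefore gives
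\[
\undmu(g)\ge\qcal(g)+\frac{\undmu(fg)}{\ovz},
\qquad
\ovmu(g)\le\qcal(g)+\frac{\ovmu(fg)}{\undz}.
\]
The same holds with $fg,f^2g,\dots$ in place of $g$. Substituting repeatedly, we get for every $m$
\[
\undmu(g)\ge\sum_{k<m}\frac{\qcal(f^kg)}{\ovz^{\,k}},
\qquad
\ovmu(g)\le\sum_{k<m}\frac{\qcal(f^kg)}{\undz^{\,k}}+\frac{\ovmu(f^mg)}{\undz^{\,m}}.
\]
Let $m\to\infty$. Under the proviso in 2., the last term is at most $2\|g\|(c/\undz)^m\to0$.
\end{proof}

\subsection{The Normalization}

It remains to show that the two bounds meet.

\begin{proposition}[Limit of the Normalization]\label{prop:norm}
Almost surely, $z_n\to\lambda_0$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:series} to the functions $g_c=(c-f)^+$, for $c=h$ and for all rational $c>0$. They carry information about $z_n$ because
\[
\mu_n(g_c)\ge\mu_n(c-f)=2c-z_n,\qquad\text{with equality when }c=h.
\]
For $0<c<\theta$, integrating $\frac{\theta(c-f)}{\theta-f}=\theta-(\theta-c)\frac{\theta}{\theta-f}$ over $[0,c]$ gives
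\begin{equation}\label{eq:tent}
S_\theta(g_c)-(2c-\theta)
=(\theta-c)\Bigl(2-\int_{[0,c]}\frac{\theta}{\theta-f}\,\diff\qcal\Bigr)-\theta\,\qcal(f>c).
\end{equation}

\emph{Upper limit.} Suppose that $\ovz>\lambda_0$, and take $\theta=\ovz$ and $c=h$. The left side of (\ref{eq:tent}) is $S_{\ovz}(g_h)-\undmu(g_h)$, which is at most $0$ by part 1 of Lemma~\ref{lem:series}. The right side is $(\ovz-h)(1-\ical(\ovz))$, which is positive by (\ref{eq:lambda}). This contradiction shows that $\ovz\le\lambda_0$.

\emph{Lower limit.} Take $\theta=\undz$ and any rational $c\in(0,\undz)$. By part 2 of Lemma~\ref{lem:series}, $S_{\undz}(g_c)\ge\ovmu(g_c)\ge2c-\undz$. So the right side of (\ref{eq:tent}) is nonnegative, which forces
\[
\undz\,\qcal(f>c)\le2(\undz-c)
\qquad\text{and}\qquad
\int_{[0,c]}\frac{\undz}{\undz-f}\,\diff\qcal\le2 .
\]
Let $c\uparrow\undz$. The first inequality gives $\qcal(f\ge\undz)=0$, so $\undz\ge h$. The second then gives $1+\ical(\undz)\le2$ by monotone convergence. By (\ref{eq:lambda}), $\undz\ge\lambda_0$.
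\end{proof}

\subsection{Distribution of Links across Fitness Values}

\begin{prevproof}{Theorem}{thm:main}
Let $\sup A<\lambda_0$. Since $\undz=\ovz=\lambda_0$, both bounds of Lemma~\ref{lem:series} for $g=\ind_A$ equal $S_{\lambda_0}(\ind_A)=\nu_A$. Hence $M_{n,A}/n\to\nu_A$ almost surely. As $h\le\lambda_0$, this applies to $A=[a,b]$ and to $A=[0,a)$, and the limit for $[a,h]$ follows from $M_{n,[a,h]}=2n-M_{n,[0,a)}$. One null set serves for all intervals, by monotonicity, once it serves for the countably many whose endpoints are rationals or atoms of $\qcal$.
\end{prevproof}

\section{Open Problems}

Because it works with lower and upper limits, the proof gives no rate of convergence, and it says nothing about how the escaping links are arranged near $h$. The latter question was raised in~\cite{BCDR}, and~\cite{DMM} describes the largest degrees when $\qcal$ is regularly varying at $h$. The function $f^k$ concentrates on fitnesses within about $h/k$ of $h$. It would be interesting to know whether a version of Lemma~\ref{lem:series} with $k$ growing with $n$ can describe the condensate.

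\appendix

\section{Analysis of Degrees}

\subsection{Power Laws}

For $k\ge1$ let
\[
N_{n,k}(g)=\frac1n\sum_{v\le n}g(f_v)\ind_{\{d_{v,n}=k\}},
\qquad
p_k(f)=\frac{\lambda_0}{\lambda_0+kf}\prod_{j=1}^{k-1}\frac{jf}{\lambda_0+jf},
\]
and set $N_{n,0}=p_0=0$. For $f>0$, the tail $\sum_{l>k}p_l(f)=\prod_{j\le k}\frac{jf}{\lambda_0+jf}$ is of order $k^{-\lambda_0/f}$.

\begin{theorem}[Degree Distribution]\label{thm:deg}
For each $k\ge1$ and each bounded Borel function $g$, almost surely $N_{n,k}(g)\to\qcal(p_kg)$.
\end{theorem}

This is the degree law of~\cite[Theorems~3 and~4]{BCDR} and of~\cite{DO}. (The formulas displayed for it in~\cite{BCDR} have $\lambda_0-f_j$ in the prefactor, where the computation in their Appendix~A gives $\lambda_0+f_j$, as here.)

\medskip
\begin{proof}
We use induction on $k$. When $z_t>0$, the increment of $tN_{t,k}(g)$ at step $t+1$ has conditional mean
\[
\ind_{\{k=1\}}\qcal(g)+\frac{(k-1)N_{t,k-1}(fg)-kN_{t,k}(fg)}{z_t},
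\]
and it is always bounded by $2\|g\|$. Also
\[
p_k=\ind_{\{k=1\}}+\frac{(k-1)fp_{k-1}-kfp_k}{\lambda_0}.
\]
Let $e_n(g)=N_{n,k}(g)-\qcal(p_kg)$ and $w=1-f/\lambda_0\in[0,1]$. By (\ref{eq:slln}), Proposition~\ref{prop:norm} and the induction hypothesis, almost surely
\[
e_n(g)=\frac{s_n}{n}+o(1),
\qquad\text{where}\quad
s_n=-k\sum_{t<n}e_t(fg/\lambda_0)=k\sum_{t<n}\bigl(e_t(wg)-e_t(g)\bigr).
\]
Therefore $s_{n+1}=(1-k/n)s_n+ke_n(wg)+o(1)$. Write $E(g)=\limsup|e_n(g)|$ and take any $B>\frac{k}{k+1}E(wg)$. For large $n$ we have $|s_{n+1}|\le(1-k/n)|s_n|+(k+1)B$, that is,
\[
|s_{n+1}|-B(n+1)\le(1-k/n)\bigl(|s_n|-Bn\bigr).
\]
So $|s_n|-Bn$ is bounded above, and $E(g)\le B$. This proves $E(g)\le\frac{k}{k+1}E(wg)$. Applying this to $g,wg,w^2g,\dots$ gives $E(g)\le2\|g\|\bigl(\frac{k}{k+1}\bigr)^m$ for every $m$, so $E(g)=0$.
\end{proof}

\subsection{Vertex Dynamics}

The next statement is announced in~\cite{BCDR} without a detailed proof. The change of scale used to prove it is standard; see for instance~\cite{DM}.

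\begin{proposition}[Growth of a Vertex]
For each vertex $v$, almost surely $\log d_{v,n}/\log n\to f_v/\lambda_0$.
\end{proposition}

\begin{proof}
If $f_v=0$, the degree is eventually constant. Otherwise let $H(d)=\sum_{j=1}^{d-1}1/j$. For $t\ge v$, the increment of $H(d_{v,t})$ is $1/d_{v,t}$ with conditional probability $f_vd_{v,t}/(tz_t)$, and is $0$ otherwise. The squares of these increments sum to at most $\sum_j j^{-2}$. Hence $H(d_{v,n})-f_v\sum_{t=v}^{n-1}1/(tz_t)$ is a martingale bounded in $L^2$, and it converges almost surely. The claim follows from $H(d)=\log d+O(1)$ and $z_t\to\lambda_0$.
\end{proof}

\section{Analysis of Unbounded Fitness Distributions}

\begin{theorem}[Unbounded Fitness]
If $\qcal$ has unbounded support, then $M_{n,A}/n\to\qcal(A)$ almost surely for each bounded Borel set $A$.
\end{theorem}

\begin{proof}
We still have $\undz>0$. Lemma~\ref{lem:avg} holds as before, and so does part 2 of Lemma~\ref{lem:series} on the event $\{\undz<\infty\}$, for bounded $g\ge0$ of bounded support. On that event, the argument for the lower limit in Proposition~\ref{prop:norm} gives $\qcal(f\ge\undz)=0$, which is impossible. So $z_n\to\infty$ almost surely. For $g=\ind_A$ we have $\mu_t(fg)\le2\sup A$, so the average in (\ref{eq:avg}) tends to $0$.
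\end{proof}

\end{document}
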